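\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage[a4paper,width=160mm,height=230mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\o{^{\sf o}}
\def\s{_{\sf s}}
\def\us{^{\sf s}}
\def\cc{_{\sf cc}}
\def\sc{_{\sf sc}}
\def\W{\mathcal{W}}
\def\V{\mathcal{V}}
\def\Q{\mathcal{Q}}
\def\bbA{\mathbb{A}}
\def\bbB{\mathbb{B}}
\def\bbC{\mathbb{C}}
\def\bbX{\mathbb{X}}
\def\Dist{{\sf Dist}}
\def\Map{{\sf Map}}
\def\SymMap{{\sf SymMap}}
\def\Set{{\sf Set}}
\def\tensor{\otimes}
\def\tto{\Rightarrow}
\def\dist{\mathrel{\ooalign{$\longrightarrow$\cr\hidewidth$\circ$\hidewidth}}}

\title{Symmetrisation and Cauchy completion \\ over an involutive bicategory}
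\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heymans and Stubbe characterised the involutive quantaloids over which the symmetrisation of the Cauchy completion is always the symmetric completion of the symmetrisation. We give such a characterisation for all locally cocomplete involutive bicategories with local binary products. Our condition holds for additive bases, cartesian closed bases, spans in a Grothendieck topos and Lawvere's normed sets. It involves families of arrows, whose size cannot be bounded. In contrast, Cauchy completion can preserve symmetry only when the base is locally preordered. For integral quantaloids the two properties coincide.
\end{abstract}

\section{Introduction}

Categories can be enriched in a bicategory $\W$, and an involution on $\W$ allows one to speak of symmetric $\W$-categories. Metric spaces [Lawvere, 1973] and sheaves on a site [Walters, 1982] arise in this way from a quantaloid, that is, from a base whose hom-categories are complete lattices. Dagger categories and rings with involution arise from bases that are not locally ordered. R.~Betti and R.F.C.~Walters [1982] asked when Cauchy completion preserves symmetry. H.~Heymans and I.~Stubbe [2011] approached this question through the symmetrisation $\bbA\s$ of a category $\bbA$, and through a symmetric variant $(-)\sc$ of the Cauchy completion $(-)\cc$. Their main theorem says that, over a small involutive quantaloid, the comparison functor
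$$L_{\bbA}\colon(\bbA\s)\sc\to(\bbA\cc)\s$$
is invertible for every $\bbA$ exactly when all families $(f_i\colon X\to X_i,\ g_i\colon X_i\to X)_{i\in I}$ satisfy
\begin{equation}\label{HS}
\Big(1_X\leq\bigvee_ig_if_i\ \text{ and }\ \forall j,k:\ f_kg_jf_j\leq f_k,\ g_jf_jg_k\leq g_k\Big)\ \Longrightarrow\ 1_X\leq\bigvee_i(g_i\wedge f_i\o)(f_i\wedge g_i\o).
\end{equation}
They call such a quantaloid Cauchy-bilateral, and deduce that over it Cauchy completion preserves symmetry. J.~Guti\'errez Garc\'ia and U.~H\"ohle [2025] later found the exact condition on a quantaloid for the latter property. Stubbe [2026] named that condition weak Cauchy-bilaterality and showed it to be strictly weaker than \eqref{HS}. He also proved that it amounts to the existence of a distributive law of Cauchy completion over symmetrisation, and that \eqref{HS} amounts to the invertibility of this law. All these results need a locally ordered base.

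Here we remove that hypothesis from the theorem of Heymans and Stubbe. Of $\W$ we ask only the local colimits that serve to compose distributors, and the local products that serve to symmetrise. The functor $L_{\bbA}$ is always fully faithful, and we determine its essential image (Propositions \ref{ff} and \ref{image}). We then give a necessary and sufficient condition on $\W$ for every $L_{\bbA}$ to be an equivalence, together with four further equivalent statements (Theorem \ref{main}). The premises of \eqref{HS} become a family of pairings of modules that covers a monad, and the conclusion becomes the requirement that the symmetrised pairings cover the symmetrised monad. Two steps in the proof have no counterpart for quantaloids. One has to obtain the unit of an adjunction from a mere cover (Lemma \ref{adh}). And one has to deal with left adjoint presheaves whose symmetrisation is a symmetric left adjoint, but which nevertheless lie outside the image of $L_{\bbA}$.

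Many familiar bases satisfy our condition (Section \ref{ex}). The question of Betti and Walters behaves quite differently: its answer is negative for \emph{every} base that is not locally preordered (Theorem \ref{BW}). We also sharpen the comparison of the two properties for quantaloids. They are equivalent in the integral case (Proposition \ref{integral}). In general, for any cardinal $\kappa\geq2$, weak Cauchy-bilaterality together with all instances of \eqref{HS} with $|I|<\kappa$ does not imply the instances with $|I|=\kappa$ (Example \ref{size}).

Our references for enrichment in a bicategory are [Betti {\it et al.}, 1983; Street, 1983]. Symmetric categories over bases that are not locally ordered occur, in various versions, in [Egger, 2011; Dell {\it et al.}, 2022; Caramello and Pivet, 2025], and the last of these also considers symmetric completeness. Our notation follows [Heymans and Stubbe, 2011].

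\section{Symmetric bicategory-enriched categories}

We first specify the bases that we allow, and then describe symmetric categories and symmetrisation over them. Horizontal composition is written by juxtaposition, and vertical composition with a dot.

\begin{definition}
A \emph{base} is a bicategory $\W$ whose hom-categories are locally small and have small colimits and binary products, and whose composition preserves small colimits in each variable. An \emph{involution} on $\W$ is an identity-on-objects pseudofunctor $(-)\o\colon\W^{\sf op}\to\W$ (reversing arrows but not 2-cells) together with invertible 2-cells $f^{\sf oo}\tto f$. These must be natural in $f$ and compatible with the constraints of the pseudofunctor, and the one at $f\o$ must be the involute of the one at $f$.
\end{definition}

Throughout, $\W$ is an involutive base. As is customary we suppress its structural isomorphisms. (Taking as arrows the formal strings of arrows and involutes of arrows gives a biequivalent 2-category with a strict involution; compare [Egger, 2011].) Involutive quantaloids are examples. So is any cocomplete symmetric monoidal closed category with binary products, with the \emph{trivial involution} $f\o=f$ provided by the symmetry.

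A $\W$-category $\bbA$ has objects $x$ of type $tx\in\W$, hom-arrows $\bbA(y,x)\colon tx\to ty$, and associative and unital 2-cells $\bbA(z,y)\bbA(y,x)\tto\bbA(z,x)$ and $1_{tx}\tto\bbA(x,x)$. For $tx=ty$, a \emph{morphism} $y\to x$ is a 2-cell $1_{tx}\tto\bbA(y,x)$. A distributor $\Phi\colon\bbA\dist\bbB$ consists of arrows $\Phi(b,a)\colon ta\to tb$ with commuting actions of $\bbB$ on the left and $\bbA$ on the right. Its composite with $\Psi\colon\bbB\dist\bbC$ is given by the coequalisers
$$\coprod_{b,b'}\Psi(c,b)\bbB(b,b')\Phi(b',a)\rightrightarrows\coprod_b\Psi(c,b)\Phi(b,a)\to(\Psi\tensor\Phi)(c,a).$$
This yields a bicategory $\Dist(\W)$, in which binary products of parallel distributors are formed elementwise. A functor $F\colon\bbA\to\bbB$ gives an adjunction $\bbB(-,F-)\dashv\bbB(F-,-)$. Our categories are small unless we say otherwise, but completions and their symmetrisations may be large. We only compose distributors over small categories.

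The involute of $\bbA$ is the category $\bbA\o$ with the same objects and $\bbA\o(y,x)=\bbA(x,y)\o$. A functor $F\colon\bbA\to\bbB$ has an involute $F\o\colon\bbA\o\to\bbB\o$. A distributor $\Phi\colon\bbA\dist\bbB$ has an involute $\Phi\o\colon\bbB\o\dist\bbA\o$, with $\Phi\o(a,b)=\Phi(b,a)\o$, and we identify $(\Psi\tensor\Phi)\o$ with $\Phi\o\tensor\Psi\o$.

\begin{definition}
A \emph{symmetry} on $\bbA$ is an identity-on-objects functor $\sigma\colon\bbA\o\to\bbA$ with $\sigma\sigma\o=1_{\bbA}$, and a \emph{symmetric category} is a category equipped with a symmetry. A functor $F$ between symmetric categories is \emph{symmetric} if $F\sigma=\sigma F\o$. A morphism $u$ in a symmetric category is \emph{unitary} if $u^\dagger:=\sigma\cdot u\o$ is its inverse. A \emph{unitary equivalence} is a fully faithful symmetric functor which reaches every object up to a unitary morphism.
\end{definition}

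Over a quantaloid symmetry is a property, but in general it is a structure: over $\Set$ it is a dagger. The \emph{symmetrisation} $\bbA\s$ of a category $\bbA$ has the objects of $\bbA$ and the hom-arrows
$$\bbA\s(y,x)=\bbA(y,x)\times\bbA(x,y)\o.$$
Its composition and units are those that make both projections into functors, and its symmetry exchanges the factors. We write $S_{\bbA}\colon\bbA\s\to\bbA$, or just $S$, for the first projection. A functor $F$ gives a symmetric functor $F\s$, which is fully faithful if $F$ is. Over $\Set$ this construction is the cofree dagger category [Heunen, 2009].

\begin{lemma}\label{cofree}
For symmetric $\bbX$ and any $\bbC$, possibly large, composition with $S_{\bbC}$ is an isomorphism from the groupoid of symmetric functors $\bbX\to\bbC\s$ and unitary natural transformations to the groupoid of functors $\bbX\to\bbC$ and natural isomorphisms.
\end{lemma}
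\begin{proof}
A functor into $\bbC\s$ is a pair of functors $F\colon\bbX\to\bbC$ and $F'\colon\bbX\to\bbC\o$ that agree on objects. It is symmetric exactly when $F'=F\o\sigma\o$. A morphism $y\to x$ in $\bbC\s$ is a pair $(u,v\o)$ with $u\colon y\to x$ and $v\colon x\to y$ in $\bbC$. Since $(u,v\o)^\dagger=(v,u\o)$, it is unitary exactly when $v=u^{-1}$. For a family of such unitaries, naturality of the second components is the involute of naturality of the $u^{-1}$, so it follows from naturality of the $u$.
\end{proof}

In particular, two objects are isomorphic in $\bbC$ if and only if they are isomorphic in $\bbC\s$, if and only if they are unitarily isomorphic in $\bbC\s$.

\section{Comparing the two completions}

Write $*_X$ for the category with a single object, of type $X$, and hom-arrow $1_X$. An object of type $X$ of the \emph{Cauchy completion} $\bbA\cc$ is a presheaf $\phi\colon*_X\dist\bbA$ together with an adjunction $\phi\dashv\phi^*$. The hom-arrows are $\bbA\cc(\psi,\phi)=\psi^*\tensor\phi$, with composition and identities given by the counits and units. We treat the Yoneda embedding as an inclusion, so that $\bbA\cc(a,\phi)=\phi(a)$ and $\bbA\cc(\phi,a)=\phi^*(a)$. A functor $F\colon\bbA\to\bbB$ induces $F\cc\colon\phi\mapsto\bbB(-,F-)\tensor\phi$, which acts on hom-arrows by inserting $F\colon\bbA\tto\bbB(F-,F-)$ between $\psi^*$ and $\phi$.

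We use the standard fact that adjunctions of distributors are \emph{pointwise}. Given $\Phi\colon\bbX\dist\bbA$ and $\Phi'\colon\bbA\dist\bbX$, a 2-cell $\Phi\tensor\Phi'\tto\bbA$ is the counit of an adjunction if and only if each induced $\Phi(-,x)\tensor\Phi'(x,-)\tto\bbA$ is. The actions of $\bbX$ on $\Phi$ and on $\Phi'$ then both transpose to the unit $\bbX\tto\Phi'\tensor\Phi$, which is the effect on hom-arrows of a functor $\bbX\to\bbA\cc\colon x\mapsto\Phi(-,x)$. In this way the groupoid $\Map(\bbX,\bbA)$ of left adjoint distributors and their isomorphisms is identified with the groupoid of functors $\bbX\to\bbA\cc$ and natural isomorphisms.

If $\bbX$ and $\bbA$ are symmetric, we use their symmetries to regard the involute of $\Phi\colon\bbX\dist\bbA$ as a distributor $\bbA\dist\bbX$. An adjunction $\Phi\dashv\Phi'$ with unit $\eta$ and counit $\varepsilon$ then has an involute $(\Phi')\o\dashv\Phi\o$, with unit $\eta\o$ and counit $\varepsilon\o$.

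\begin{definition}
A \emph{symmetric left adjoint} between symmetric categories is a distributor $\Phi\colon\bbX\dist\bbA$ together with an adjunction $\Phi\dashv\Phi\o$ whose counit satisfies $\varepsilon\o=\varepsilon$. These form a groupoid $\SymMap(\bbX,\bbA)$, whose morphisms are the isomorphisms $\alpha$ for which $\alpha\tensor\alpha\o$ commutes with the counits. The \emph{symmetric completion} $\bbA\sc$ is the full subcategory of $\bbA\cc$ on the symmetric left adjoint presheaves.
\end{definition}

The counit determines the unit, so a symmetric left adjoint also satisfies $\eta\o=\eta$. Hence the identifications $(\phi\o\tensor\psi)\o=\psi\o\tensor\phi$ are a symmetry on $\bbA\sc$. Representable presheaves are symmetric left adjoints by means of $\sigma$. For quantaloids this is the symmetric completion of [Heymans and Stubbe, 2011]. Over $\Set$ it is the Hermitian completion, in the sense of [Stehouwer and Steinebrunner, 2023], of the idempotent splitting.

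An adjunction equals its involute exactly when the corresponding functor $\bbX\to\bbA\cc$ takes its values in $\bbA\sc$ and is symmetric. Moreover, $\alpha\tensor\alpha\o$ commutes with the counits exactly when the mate of $\alpha\o$ is inverse to $\alpha$, and the components of that mate are the $\alpha_x^\dagger$. So $\SymMap(\bbX,\bbA)$ is identified with the groupoid of symmetric functors $\bbX\to\bbA\sc$ and unitary natural transformations.

For any category $\bbA$, the restriction of $S\cc\colon(\bbA\s)\cc\to\bbA\cc$ to $(\bbA\s)\sc$ corresponds by Lemma \ref{cofree} to a symmetric functor
$$L_{\bbA}\colon(\bbA\s)\sc\to(\bbA\cc)\s\colon\phi\mapsto\bbA(-,S-)\tensor\phi.$$
The next proof is that of [Heymans and Stubbe, 2011, Proposition 3.4], with products in place of infima.

\begin{proposition}\label{ff}
The functor $L_{\bbA}$ is fully faithful.
\end{proposition}
\begin{proof}
Put $M=\bbA(S-,S-)\colon\bbA\s\dist\bbA\s$, and let $\pi\colon\bbA\s\tto M$ be the effect of $S$ on hom-arrows. Then $\pi$ and $\pi\o$ exhibit the identity distributor on $\bbA\s$ as the product $M\times M\o$. The effect of $L_{\bbA}$ on the hom-arrow $\psi\o\tensor\phi$ has components $\psi\o\tensor\pi\tensor\phi$ and $(\phi\o\tensor\pi\tensor\psi)\o=\psi\o\tensor\pi\o\tensor\phi$. It is therefore the comparison
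$$\psi\o\tensor(M\times M\o)\tensor\phi\tto(\psi\o\tensor M\tensor\phi)\times(\psi\o\tensor M\o\tensor\phi).$$
This is invertible, because $\psi\o\tensor-\tensor\phi$ has the left adjoint $\psi\tensor-\tensor\phi\o$.
\end{proof}

To find the image of $L_{\bbA}$ we need a replacement for suprema. A family of 2-cells with a common codomain is a \emph{cover} if it is jointly epimorphic and does not factor through a non-invertible monomorphism. If each member of a cover factors through a member of a second family, then the second family is a cover too.

The implication $(1\Rightarrow2)$ below adapts the classical argument that a surjective pairing in a Morita context of rings is bijective [Bass, 1968, Chapter II]. The second condition is Lawvere's Cauchy density at a single object; for its consequences over a monoidal base see also [Do\~na Mateo, 2025].

\begin{lemma}\label{adh}
Let $\bbA\to\bbB$ be a fully faithful functor, written as an inclusion, with $\bbA$ small and $\bbB$ possibly large. For an object $x$ of $\bbB$ put $E=\bbB(x,x)$ and $J=\bbB(x,-)\tensor\bbB(-,x)$, the composite being taken over $\bbA$. Let $\mu\colon J\tto E$ be the morphism of $E$-bimodules induced by composition. The following are equivalent:
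\begin{enumerate}
\item the compositions $\bbB(x,a)\bbB(a,x)\tto E$, for $a\in\bbA$, form a cover,
\item $\mu$ is invertible,
\item the unit of $E$ is $\mu\cdot\eta$ for some $\eta\colon1_{tx}\tto J$.
\end{enumerate}
When they hold, $\bbB(-,x)\colon*_{tx}\dist\bbA$ is left adjoint to $\bbB(x,-)$ with composition as counit. Moreover, for every $N\colon\bbB\dist*_Z$, the action induces an isomorphism $\mu_N\colon N\tensor\bbB(-,x)\tto N(x)$, where the composite is again over $\bbA$.
\end{lemma}
\begin{proof}
Write $J_N=N\tensor\bbB(-,x)$. Let $\lambda\colon N(x)J\tto J_N$ be induced by the actions $N(x)\bbB(x,a)\tto N(a)$, and let $\rho\colon J_NE\tto J_N$ be the right action. We claim that
\begin{equation}\label{key}
\lambda\cdot(\mu_NJ)=\rho\cdot(J_N\mu)\colon J_NJ\tto J_N.
\end{equation}
Composition preserves colimits, so it suffices to check this on each $N(a)\bbB(a,x)\bbB(x,a')\bbB(a',x)$. Composing the two middle factors leads to $N(a)\bbA(a,a')\bbB(a',x)$, by full faithfulness. From there the two sides of \eqref{key} are given by the two 2-cells that are coequalised in the definition of $J_N$.

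The arrow $J$ is a regular quotient of $\coprod_a\bbB(x,a)\bbB(a,x)$. Hence the first condition holds if and only if $\mu$ is by itself a cover. This gives $(2\Rightarrow1)$, and $(2\Rightarrow3)$ is clear.

$(1\Rightarrow2)$ It suffices to show that $\mu$ is monic. Let $r,r'\colon u\tto J$ satisfy $\mu\cdot r=\mu\cdot r'$. By \eqref{key} for $N=\bbB(x,-)$,
$$\lambda\cdot(Er)\cdot(\mu u)=\lambda\cdot(\mu J)\cdot(Jr)=\rho\cdot J(\mu\cdot r),$$
and likewise for $r'$. Composition with $u$ preserves colimits, so $\mu u$ is epic and $\lambda\cdot(Er)=\lambda\cdot(Er')$. Precomposing with the unit of $E$ gives $r=r'$.

$(3\Rightarrow2)$ For any $N$ put $\nu=\lambda\cdot(N(x)\eta)$. Then $\mu_N\cdot\nu$ is the action of $\mu\cdot\eta$ on $N(x)$. By \eqref{key}, $\nu\cdot\mu_N$ is the action of $\mu\cdot\eta$ on $J_N$. Both are identities, so every $\mu_N$ is invertible, and in particular $\mu$ is.

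Finally, with $\eta$ as unit and composition as counit, the two triangle composites are the actions of $\mu\cdot\eta$ on $\bbB(-,x)$ and on $\bbB(x,-)$. These too are identities.
\end{proof}

We say that $x$ is \emph{adherent} to $\bbA$ in $\bbB$ if these conditions hold. Adherence is invariant under replacing objects by isomorphic ones, and it is preserved by fully faithful functors. Every object $\psi$ of $\bbA\cc$ is adherent to $\bbA$, since in that case $\mu$ is the identity on $\psi^*\tensor\psi$. A functor $F\colon\bbA\to\bbB$ is a \emph{Morita equivalence} if $\bbB(-,F-)$ is an equivalence in $\Dist(\W)$. By the lemma, this means that $F$ is fully faithful and that all objects of $\bbB$ are adherent to $\bbA$.

For a left adjoint $\Psi\colon\bbA\dist\bbB$ with counit $\varepsilon$, define $\Psi\s\colon\bbA\s\dist\bbB\s$ by
$$\Psi\s(b,a)=\Psi(b,a)\times\Psi^*(a,b)\o,$$
with componentwise actions. After exchanging factors, its involute has elements $\Psi^*(a,b)\times\Psi(b,a)\o$. So $\varepsilon$ and $\varepsilon\o$ induce a 2-cell $\varepsilon\s\colon\Psi\s\tensor(\Psi\s)\o\tto\bbB\s$, which equals its own involute. When we say that $\Psi\s$ is a symmetric left adjoint, we always mean that $\varepsilon\s$ is its counit. For $\psi\in\bbA\cc$, the presheaf $\psi\s$ is the restriction of $(\bbA\cc)\s(-,\psi)$ to $\bbA\s$, and $\varepsilon\s$ is composition in $(\bbA\cc)\s$.

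\begin{proposition}\label{image}
An object $\psi$ of $\bbA\cc$ is unitarily isomorphic to a value of $L_{\bbA}$ if and only if it is adherent to $\bbA\s$ in $(\bbA\cc)\s$. In that case $\psi\s$ is a symmetric left adjoint, and the first projection and the action induce an isomorphism $\bbA(-,S-)\tensor\psi\s\cong\psi$.
\end{proposition}
\begin{proof}
Every object of $(\bbA\s)\sc$ is adherent to the representables. The functor $L_{\bbA}$ is fully faithful and sends $\bbA\s(-,a)$ to an isomorphic copy of $\bbA(-,a)$. So its values, and all objects isomorphic to them, are adherent to $\bbA\s$.

Conversely, let $\psi$ be adherent to $\bbA\s$, and apply Lemma \ref{adh} to $\bbA\s\to(\bbA\cc)\s$. It shows that $\varepsilon\s$ is a counit, so $\psi\s$ is an object of $(\bbA\s)\sc$. Taking $N=\bbA\cc(a,S-)$, it also shows that $\bbA(a,S-)\tensor\psi\s\tto\psi(a)$ is invertible for each $a\in\bbA$. These 2-cells respect the action of $\bbA$. Thus $L_{\bbA}(\psi\s)$ and $\psi$ are isomorphic in $\bbA\cc$, and hence unitarily isomorphic in $(\bbA\cc)\s$.
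\end{proof}

It remains to express this in terms of $\W$ alone. A \emph{context} consists of a monad $E\colon X\to X$ in $\W$ and a small family $(f_i,g_i,p_i)_{i\in I}$, in which $f_i\colon X\to X_i$ is a right $E$-module, $g_i\colon X_i\to X$ is a left $E$-module, and $p_i\colon g_if_i\tto E$ is a morphism of $E$-bimodules. It is \emph{covering} if the $p_i$ form a cover. Its \emph{symmetrisation} is the context on the monad $E\s=E\times E\o$ with the pairings
$$p_i\us\colon(g_i\times f_i\o)(f_i\times g_i\o)\tto g_if_i\times(g_if_i)\o\tto E\times E\o,$$
where the first 2-cell comes from the projections and the second is $p_i\times p_i\o$.

An object $x$ and a family of objects $(a_i)_i$ of a category $\bbB$ determine a context, with $E=\bbB(x,x)$, $f_i=\bbB(a_i,x)$ and $g_i=\bbB(x,a_i)$. The same objects, taken in $\bbB\s$, determine its symmetrisation. The following converse extends a construction from the proof of [Heymans and Stubbe, 2011, Theorem 3.7].

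\begin{lemma}\label{real}
Every context is determined in this way by a category $\bbB$ with object set $I\sqcup\{x\}$.
\end{lemma}
\begin{proof}
Put $X_x=X$ and $f_x=g_x=E$, and let $p_x$ be the multiplication. For $i,j\in I\sqcup\{x\}$ let $P(i,j)=f_i\tensor_Eg_j\colon X_j\to X_i$. The bimodule morphisms $p_j$ induce compositions
$$P(i,j)P(j,k)\cong f_i\tensor_E(g_jf_j)\tensor_Eg_k\tto f_i\tensor_EE\tensor_Eg_k\cong P(i,k).$$
These are associative, since both ways of composing $P(i,j)P(j,k)P(k,l)$ are given by $f_i\tensor_Ep_j\tensor_Ep_k\tensor_Eg_l$. The unit of $E$ is an identity at $x$. Now adjoin the other identities freely: put $\bbB(i,i)=1_{X_i}+P(i,i)$ for $i\in I$, and $\bbB(i,j)=P(i,j)$ in all other cases. Then $\bbB(x,x)=E$, $\bbB(i,x)=f_i$ and $\bbB(x,i)=g_i$, with the given actions and pairings.
\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
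For an involutive base $\W$ the following are equivalent:
\begin{enumerate}
\item $L_{\bbA}\colon(\bbA\s)\sc\to(\bbA\cc)\s$ is a unitary equivalence for every $\W$-category $\bbA$,
\item $\psi\s$ is a symmetric left adjoint for every left adjoint presheaf $\psi$,
\item $\Psi\s$ is a symmetric left adjoint for every left adjoint distributor $\Psi$,
\item the forgetful pseudofunctor $\SymMap\to\Map$ has a right biadjoint with counit $\bbA(-,S-)$, that is,
$$\bbA(-,S-)\tensor-\colon\SymMap(\bbX,\bbA\s)\to\Map(\bbX,\bbA)$$
is an equivalence for every symmetric $\bbX$ and every $\bbA$,
\item $F\s$ is a Morita equivalence whenever $F$ is,
\item for every covering context $(p_i\colon g_if_i\tto E)_{i\in I}$ in $\W$, the family
$$\Big(p_i\us\colon(g_i\times f_i\o)(f_i\times g_i\o)\tto E\times E\o\Big)_{i\in I}$$
is a cover.
\end{enumerate}
When these hold, the biadjoint in the fourth condition sends $\Psi$ to $\Psi\s$.
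\end{theorem}
\begin{proof}
$(6\Rightarrow1,5)$ The sixth condition implies that an object which is adherent to $\bbA$ in $\bbB$ is also adherent to $\bbA\s$ in $\bbB\s$. This gives the fifth condition. For $\bbB=\bbA\cc$ it gives the first, by Propositions \ref{ff} and \ref{image}.

$(5\Rightarrow6)$ Realise a covering context by a category $\bbB$ as in Lemma \ref{real}, and let $\bbA$ be the full subcategory on $I$. The inclusion $\bbA\to\bbB$ is a Morita equivalence, hence so is $\bbA\s\to\bbB\s$. Adherence of $x$ to $\bbA\s$ says that the $p_i\us$ form a cover.

$(1\Rightarrow2)$ This is contained in Proposition \ref{image}.

$(2\Leftrightarrow3)$ Adjunctions are pointwise, and $\Psi\s(-,a)=\Psi(-,a)\s$ compatibly with $\varepsilon\s$.

$(2\Rightarrow6)$ We shall use the hypothesis twice. Given a covering context, take $\bbA$ and $\bbB$ as above. By Lemma \ref{adh}, $\psi=\bbB(-,x)$ is a left adjoint presheaf on $\bbA$. We have $\psi\s=\bbB\s(-,x)$, and $\varepsilon\s$ is composition in $\bbB\s$. Let
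$$\mu\colon J=\bbB\s(x,-)\tensor\bbB\s(-,x)\tto E\s$$
be induced by composition, with the composite taken over $\bbA\s$. We must prove that $\mu$ is a cover.

By hypothesis $\varepsilon\s$ has a unit $\eta\colon1_X\tto J$, and $\eta\o=\eta$. The endomorphism $\mu\cdot\eta$ of $x$ in $\bbB\s$ is therefore fixed by $\dagger$, so that $\mu\cdot\eta=(e,e\o)$ for some $e\colon1_X\tto E$. One of the triangle identities says that
\begin{equation}\label{acts}
\mu\cdot\eta\ \text{ acts as the identity on each right $E\s$-module }\ f_i\times g_i\o.
\end{equation}
Enlarge the context by one new index $0$, with $f_0=g_0=E$ and with $p_0$ the composite of $EeE\colon EE\tto EEE$ and the multiplication. The enlarged context is still covering, so the preceding argument applies to it and produces $\mu'$ and $\eta'$. Now $f_0\times g_0\o$ is $E\s$, acting on itself by multiplication. Hence \eqref{acts}, for the enlarged context, forces $\mu'\cdot\eta'$ to be the unit of $E\s$. By Lemma \ref{adh}, the $p_i\us$ with $i\in I\sqcup\{0\}$ form a cover.

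For $i\in I$ the 2-cell $p_i\us$ factors through $\mu$ by definition. The 2-cell $p_0\us\colon E\s E\s\tto E\s$ inserts $(e,e\o)=\mu\cdot\eta$ and then multiplies. As $\mu$ is a morphism of bimodules, $p_0\us$ is the composite of $E\s\eta E\s$, the action $E\s JE\s\tto J$, and $\mu$. So the whole cover factors through $\mu$, and $\mu$ is a cover.

$(1\Leftrightarrow4)$ We identified $\SymMap(\bbX,\bbA\s)$ with the groupoid of symmetric functors $\bbX\to(\bbA\s)\sc$ and unitary transformations. By Lemma \ref{cofree}, $\Map(\bbX,\bbA)$ is likewise the groupoid of symmetric functors $\bbX\to(\bbA\cc)\s$. The functor in the fourth condition then becomes composition with $L_{\bbA}$, so it is fully faithful by Proposition \ref{ff}. If it is essentially surjective for all $\bbX=*_X$, then $L_{\bbA}$ is a unitary equivalence. Conversely, let $L_{\bbA}$ be a unitary equivalence and let $G\colon\bbX\to(\bbA\cc)\s$ be symmetric. Choose unitaries $Gx\cong L_{\bbA}(\phi_x)$. Conjugating $G$ by them gives a functor with values $L_{\bbA}(\phi_x)$, which is symmetric because they are unitary. By full faithfulness it lifts to a symmetric functor into $(\bbA\s)\sc$.

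For the last claim let $\Psi\colon\bbA\dist\bbB$ be a left adjoint. The isomorphisms that Proposition \ref{image} provides for the presheaves $\Psi(-,a)$ respect the right action of $\bbA\s$. They therefore give $\bbB(-,S_{\bbB}-)\tensor\Psi\s\cong\Psi\tensor\bbA(-,S_{\bbA}-)$, which identifies $\Psi\s$ as the value of the biadjoint at $\Psi$.
\end{proof}

In a quantaloid a context is covering when $E=\bigvee_ig_if_i$, so covering contexts are just the families that satisfy the premises of \eqref{HS}. The supremum in the conclusion of \eqref{HS} is an $E\s$-module below $E\s$, so it equals $E\s$ exactly when it lies above $1_X$. Furthermore both completions are skeletal, so $L_{\bbA}$ is a unitary equivalence only if it is an isomorphism. We thus recover the characterisation in [Heymans and Stubbe, 2011, Theorem 3.7], and may extend their terminology.

\begin{definition}
An involutive base is \emph{Cauchy-bilateral} if the symmetrisation of every covering context is covering.
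\end{definition}

We end this section with the question of Betti and Walters. A symmetric category over a quantaloid satisfies $\bbA\s=\bbA$, so in the Cauchy-bilateral case $\bbA\cc=\bbA\sc$ is symmetric [Heymans and Stubbe, 2011, Corollary 3.9]. This consequence does not extend to other bases, even if the symmetry on $\bbA\cc$ is not required to be related to the one on $\bbA$.

\begin{theorem}\label{BW}
If the Cauchy completion of every symmetric $\W$-category admits a symmetry, then every hom-category of $\W$ is a preorder.
\end{theorem}
\begin{proof}
Fix an object $X$ of $\W$ and a set $T$ with at least two elements. Let $D$ be the symmetrisation, over $\Set$, of the full subcategory of $\Set$ on $1$ and $T$. Choose a constant map $c\colon T\to T$, and let $D'$ be obtained from $D$ by adding an object $y$ that splits the idempotent $(c,{\rm id}_T)$. The morphisms $1\to T$ in $D$ are the pairs $(t,!)$ with $t\in T$, and the idempotent identifies them all. The morphisms $T\to1$ are the pairs $(!,t)$, and the idempotent fixes them all. So $D'$ has a single morphism $1\to y$, whereas its morphisms $y\to1$ correspond to the elements of $T$.

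Give all objects the type $X$, and replace each hom-set $H$ by the copower $H\bullet1_X$. This turns $D$ into a symmetric $\W$-category $\bbA$, and $D'$ into a $\W$-category $\bbB$ which contains $\bbA$ as a full subcategory. Being a retract of $T$, the object $y$ is adherent to $\bbA$. By Lemma \ref{adh}, $\bbB(-,y)\dashv\bbB(y,-)$ is an object of $\bbA\cc$, and the two hom-arrows between it and the object $1$ are $1_X$ and $T\bullet1_X$. A symmetry on $\bbA\cc$ therefore gives $T\bullet1_X\cong1_X\o\cong1_X$.

We conclude with Freyd's cardinality argument. For $f,g\colon X\to Y$ let $H$ be the set of 2-cells $f\tto g$. From $f\cong f(T\bullet1_X)\cong T\bullet f$ we get $H\cong H^T$. If $H$ had at least two elements, the choice $T=H$ would contradict Cantor's theorem.
\end{proof}

So the question reduces to locally ordered bases, and for small quantaloids it is answered in [Guti\'errez Garc\'ia and H\"ohle, 2025; Stubbe, 2026]. For an \emph{integral} quantaloid, one in which each identity is the largest endo-arrow on its object, the answer turns out to be Cauchy-bilaterality itself.

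\begin{proposition}\label{integral}
For a small integral involutive quantaloid $\Q$ the following are equivalent:
\begin{enumerate}
\item $\Q$ is Cauchy-bilateral,
\item the Cauchy completion of every symmetric $\Q$-category is symmetric,
\item for all families $(c_i\colon X\to X)_{i\in I}$, if $\bigvee_ic_i=1_X$ then $\bigvee_ic_ic_i\o=1_X$.
\end{enumerate}
\end{proposition}
\begin{proof}
$(1\Rightarrow2)$ This was recalled above.

$(2\Rightarrow3)$ We may assume that $c_0=0$ for some index $0$. Put $d=\bigvee_ic_ic_i\o$. Give every $i\in I$ the type $X$, and define
$$\bbA(i,k)=\delta_{ik}\vee c_i\o\vee c_k\vee d,\qquad\phi(i)=1_X,\qquad\phi'(k)=c_k\vee d,$$
where $\delta_{ik}$ is $1_X$ for $i=k$ and $0$ otherwise. Integrality and $c_jc_j\o\leq d$ give $(c_j\vee d)(c_j\o\vee c_k\vee d)\leq c_k\vee d$. It follows that $\bbA$ is a symmetric category and that $\phi'\colon\bbA\dist*_X$ is a distributor. Clearly $\phi$ is a presheaf, $\phi(i)\phi'(k)\leq\bbA(i,k)$ and $\bigvee_k\phi'(k)\phi(k)=1_X$, so $\phi\dashv\phi'$. Symmetry of $\bbA\cc$ now gives $d=\phi'(0)=\phi(0)\o=1_X$.

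$(3\Rightarrow1)$ Suppose that the $c_i=g_if_i$ have supremum $1_X$, and put $h_i=f_i\wedge g_i\o$. By integrality $f_ic_i\o=f_if_i\o g_i\o\leq h_i$, and hence
$$h_i\o h_i\geq c_if_i\o f_ic_i\o\geq c_if_i\o g_i\o g_if_ic_i\o=(c_ic_i\o)(c_ic_i\o)\o.$$
Two applications of the third condition give $\bigvee_ih_i\o h_i=1_X$.
\end{proof}

\section{Examples}\label{ex}

In this section all bases have local finite limits, and composition has right adjoints in each variable. The covers are then the jointly strongly epimorphic families. They are closed under composition, and are preserved by composing with an arrow on either side. This gives a convenient test.

\begin{lemma}\label{test}
Given a context, suppose that the unit of $E\s$ factors through some $d\colon v\tto E\s$. Suppose also that there is a cover $(t_k\colon u_k\tto v)_k$ such that each $d\cdot t_k$ factors through some $p_i\us$. Then the $p_i\us$ form a cover.
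\end{lemma}
\begin{proof}
The 2-cell $E\s v\tto E\s E\s\tto E\s$ is a split epimorphism, so its composites with the $E\s t_k$ form a cover. Each of these composites factors through some $p_i\us$, because $p_i\us$ is a morphism of left $E\s$-modules.
\end{proof}

\begin{example}[Additive bases]\label{add}
If the hom-categories of $\W$ have finite biproducts, then $\W$ is Cauchy-bilateral for \emph{every} involution. Indeed, $g_if_i$ and $(g_if_i)\o$ are two of the four summands of $(g_i\oplus f_i\o)(f_i\oplus g_i\o)$. On them, $p_i\us$ restricts to $p_i$ and $p_i\o$, followed by the coprojections into $E\oplus E\o$. If the $p_i$ cover $E$ then the $p_i\o$ cover $E\o$, so these restrictions together cover $E\oplus E\o$.

This applies to abelian groups, modules over a commutative ring with involution, graded modules, chain complexes and representations of a group. It also applies to sup-lattices, over which the symmetric categories are the involutive quantaloids themselves.
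\end{example}

\begin{example}[Bases covered by comonoids]
Let $\V$ be a complete and cocomplete symmetric monoidal closed category with the trivial involution, in which every object has a cover by objects that carry a comonoid structure. Then $\V$ is Cauchy-bilateral. For a covering context, consider the morphisms $t=p_i\cdot(x\tensor y)$, where $x\colon c\to g_i$ and $y\colon c'\to f_i$ run through such covers. These cover $E$. The object $u=c\tensor c'$ has a comultiplication $\delta$, and the counits turn $x$ and $y$ into morphisms $\bar x\colon u\to g_i$ and $\bar y\colon u\to f_i$. By the counit laws, the composite of
$$\big((\bar x,\bar y)\tensor(\bar y,\bar x)\big)\cdot\delta\colon u\to(g_i\times f_i)\tensor(f_i\times g_i)$$
with $p_i\us$ is $(t,t)$. So Lemma \ref{test} applies, with $d$ the diagonal $E\to E\times E$.

In a cartesian closed $\V$ every object is a comonoid. This accounts for sets, ordered sets, categories, simplicial sets and all Grothendieck toposes. The hypothesis also holds whenever the unit object is a strong generator, as it is for pointed sets, and for Banach spaces with contractions and the projective tensor product.
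\end{example}

\begin{example}[Spans]
The bicategory of spans in a Grothendieck topos, with reversal of spans as involution, is Cauchy-bilateral. For a covering context let $v\subseteq E$ be the equaliser of the two legs of $E$. The diagonal is then a 2-cell $d\colon v\tto E\times E\o$ through which the unit factors. The pullbacks $u_i\tto v$ of the $p_i$ form a cover. A generalised element of $u_i$ is a pair $(x,y)$ of elements of $g_i$ and $f_i$ that have the same images both in $X_i$ and in $X$. Hence $(x,y)\mapsto((x,y),(y,x))$ is the factorisation through $p_i\us$ that Lemma \ref{test} asks for.
\end{example}

\begin{example}[Normed categories]
Let $Q$ be an involutive quantale. A $Q$-normed set is a set with a function $|-|$ into $Q$, and a morphism is a function $h$ with $|x|\leq|hx|$. With the tensor product $|(x,y)|=|x||y|$ and the involution $|-|\o$ these form an involutive base. For $Q=[0,\infty]$ the enriched categories are the normed categories of [Lawvere, 1973]. A cover is a jointly surjective family in which the norm of each element is the supremum of the norms of its preimages.

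This base is Cauchy-bilateral if and only if $Q$ is. Necessity is seen on contexts made of singletons. For sufficiency, take a covering context and consider all $(x,y)$, for all $i$, such that $p_i(x,y)$ is the neutral element $1_E$. Then $\bigvee|x||y|=|1_E|\geq1$, $|y||1_E|\leq|y|$ and $|1_E||x|\leq|x|$. So \eqref{HS} gives
$$1\leq q:=\bigvee(|x|\wedge|y|\o)(|y|\wedge|x|\o).$$
The terms of this supremum are the norms of the elements $((x,y),(y,x))$, which $p_i\us$ sends to $(1_E,1_E)$. Now apply Lemma \ref{test}, with $v$ a singleton of norm $q$.
\end{example}

\begin{example}[Graded sets]
Let $G$ be an abelian group. The $G$-graded sets, with the convolution product and the trivial involution, are Cauchy-bilateral if and only if $2G=0$. If $2G=0$ and $p_i(x,y)=1_E$, then $x$ and $y$ have the same degree, and $p_i\us$ sends $((x,y),(y,x))$ to the unit. If $2n\neq0$, let $E$, $f$ and $g$ be singletons of degrees $0$, $n$ and $-n$. This context is covering, but $f\times g\o$ is empty. The failure is the analogue of the counterexample in [Betti and Walters, 1982]. By Example \ref{add} it disappears when sets are replaced by vector spaces.

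For $2n\neq0$ this base also shows why the proof of $(2\Rightarrow6)$ in Theorem \ref{main} needs a second context. Let $E=\{1,e\}$, in degree $0$, with $e^2=e$. Let $f_1=g_1=\{e\}$, let $f_2$ and $g_2$ be copies of $E$ in degrees $n$ and $-n$, and let both pairings be multiplication. This context is covering; take $\bbA$ and $\psi$ as in that proof. Then $\psi\s$ is the retract of $\bbA\s(-,1)$ determined by the idempotent $(e\tensor e,e\tensor e)$, which is fixed by $\dagger$, and $\psi\s$ is a symmetric left adjoint. But the $p_i\us$ reach only $(e,e)$. By Proposition \ref{image}, $\psi$ is not in the essential image of $L_{\bbA}$.
\end{example}

Our last example shows that families of every size are needed in Theorem \ref{main}, already for commutative quantales over which Cauchy completion preserves symmetry.

\begin{example}[No bound on the size of families]\label{size}
Let $K$ be a set of cardinality $\kappa\geq2$. We construct a commutative involutive quantale $Q$, finite if $\kappa$ is finite, with three properties:
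\begin{enumerate}
\item[(a)] \eqref{HS} fails for a family with $\kappa$ members,
\item[(b)] \eqref{HS} holds for all families with fewer than $\kappa$ members,
\item[(c)] the Cauchy completion of every symmetric $Q$-category is symmetric.
\end{enumerate}
By Proposition \ref{image} and Lemma \ref{real}, $L_{\bbA}$ is then invertible whenever $\bbA$ has fewer than $\kappa$ objects, and fails to be so for some $\bbA$ with $\kappa$ objects.

Let $P$ be the five-element lattice $0<1<e,e\o<\top$, in which $e$ and $e\o$ are incomparable. Let $0$ be absorbing, multiply non-zero elements by taking their supremum, and let the involution exchange $e$ and $e\o$. Let $R$ be the subquantale of $P^K\times P^K\times\{0,1\}$ of those $(a,b,t)$ for which
$$a_k\leq b_l\ \text{ whenever }k\neq l,\qquad t\leq b_l\ \text{ for all }l.$$
Define a closure operator $j$ on $R$ which raises $t$ to $1$ if all $b_l\geq e$ or all $b_l\geq e\o$, and changes nothing else. It commutes with the involution. It also satisfies $j(r)r'\leq j(rr')$, since an element $r'$ with $t=1$ has all $b_l\geq1$. So $j$ is a nucleus, and its fixed points form an involutive quantale $Q$. Infima in $Q$ are coordinatewise, while products and suprema are coordinatewise followed by $j$. Like $P$, the quantale $Q$ is commutative and idempotent, and satisfies $r\o\leq r\o r$.

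(a) Let $c_k$ have the value $e$ in the coordinate $a_k$ and in the coordinates $b_l$ with $l\neq k$, and the value $0$ elsewhere. Then $E=\bigvee_kc_k=(e,e,1)$, in the obvious notation for constant families, and $c_kE=c_k$. So $f_k=g_k=c_k$ satisfy the premises of \eqref{HS}. But $\bigvee_k(c_k\wedge c_k\o)^2=(1,1,0)$ does not lie above the unit $(1,1,1)$.

(b) Let $(f_i,g_i)_{i\in I}$ satisfy the premises, with $|I|<\kappa$. Put $c_i=g_if_i$ and $E=\bigvee_ic_i$, so that $c_iE=c_i$. By idempotence $c_i=f_ig_if_i\leq f_i$, and likewise $c_i\leq g_i$. It is therefore enough to prove $1\leq\bigvee_i(c_i\wedge c_i\o)$, and for this it suffices that in each coordinate some $c_i$ is non-zero. For the coordinates $a_k$ and $b_l$ this follows from $1\leq E$.

Suppose that all $c_i$ have $t=0$. Since $E$ has $t=1$, its coordinates $b_l$ must all lie above $e$, or all above $e\o$. As $|I|<\kappa$, some $c_i$ is non-zero in two distinct coordinates $a_k$ and $a_{k'}$, and hence in every coordinate $b_l$. The coordinates $b_l$ of $c_i=c_iE$ then also lie all above $e$, or all above $e\o$. Being $j$-closed, $c_i$ has $t=1$, a contradiction.

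(c) Let $\psi$ be a left adjoint presheaf on a symmetric $\bbA$, and put $c_x=\psi(x)\psi^*(x)\leq\bbA(x,x)$. Then $c_x\o\leq\bbA(x,x)$ too, whence
$$c_x\o\leq c_x\o c_x\leq\bbA(x,x)\psi(x)\psi^*(x)\leq c_x.$$
Thus $c_x\o=c_x$. As in (b) we have $c_x\leq\psi(x)\wedge\psi^*(x)$, so $c_x\leq\psi\s(x)$ and $1\leq\bigvee_xc_x\o c_x\leq(\psi\s)\o\tensor\psi\s$. So $\psi$ is adherent to $\bbA\s=\bbA$ in $(\bbA\cc)\s$, and Proposition \ref{image} shows that $\psi=\psi\s$ is a symmetric left adjoint. Hence $\bbA\cc=\bbA\sc$ is symmetric.
\end{example}

\section*{References}
\begin{list}{}{\leftmargin=2em\itemindent=-2em\itemsep=0pt}
\item H.~Bass [1968], {\it Algebraic K-theory}, Benjamin.
\item R.~Betti, A.~Carboni, R.~Street and R.F.C.~Walters [1983], Variation through enrichment, {\it J. Pure Appl. Algebra} 29, 109--127.
\item R.~Betti and R.F.C.~Walters [1982], The symmetry of the Cauchy-completion of a category, {\it Lecture Notes in Math.} 962, 8--12.
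\item O.~Caramello and E.~Pivet [2025], Sheaves on a bicategory, arXiv:2507.20820.
\item Z.~Dell, P.~Huston and D.~Penneys [2022], Unitary braided-enriched monoidal categories, arXiv:2208.14992.
\item A.~Do\~na Mateo [2025], Cauchy density, arXiv:2507.07869.
\item J.M.~Egger [2011], On involutive monoidal categories, {\it Theory Appl. Categ.} 25, 368--393.
\item J.~Guti\'errez Garc\'ia and U.~H\"ohle [2025], Quantaloid-enriched categories: factorization, weak classifiers, and symmetry, arXiv:2510.10162.
\item C.~Heunen [2009], {\it Categorical quantum models and logics}, PhD thesis, Radboud University Nijmegen.
\item H.~Heymans and I.~Stubbe [2011], Symmetry and Cauchy completion of quantaloid-enriched categories, {\it Theory Appl. Categ.} 25, 276--294; arXiv:1005.1018.
\item F.W.~Lawvere [1973], Metric spaces, generalized logic, and closed categories, {\it Rend. Sem. Mat. Fis. Milano} 43, 135--166.
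\item L.~Stehouwer and J.~Steinebrunner [2023], Dagger categories via anti-involutions and positivity, arXiv:2304.02928.
\item R.~Street [1983], Enriched categories and cohomology, {\it Quaestiones Math.} 6, 265--283.
\item I.~Stubbe [2026], On symmetric adjoint distributors, Cauchy-bilateral quantaloids, and a distributive law, arXiv:2612.01402.
\item R.F.C.~Walters [1982], Sheaves on sites as Cauchy-complete categories, {\it J. Pure Appl. Algebra} 24, 95--102.
\end{list}

\end{document}
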